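\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{hyperref}

\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\dd{\mathrm{d}}
\newcommand{\V}{\mathrm{V}}
\newcommand{\M}{\mathrm{M}}
\newcommand{\LL}{\mathsf{L}}
\newcommand{\TC}{\mathrm{T}_{\sf C}\mathrm{V}}

\title{Dirac-type equations with vector wave function: global current conservation and global equivalence with the Fock-Weyl equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Arminjon's two gravitational Dirac-type equations have a four-vector wave function and use, respectively, the Levi-Civita connection and a preferred-frame connection. Locally, their Dirac matrices can be chosen so that they conserve the current and are equivalent to the Dirac-Fock-Weyl (DFW) equation. We treat the global problem, for any connection on any orientable globally hyperbolic spacetime. For every nonzero mass, there is a global tensor field of Dirac matrices for which the unmodified vector equation is equivalent to the DFW equation, with any prescribed matrix potential. In the free case it then conserves a positive current, which is the usual one except for a chiral weight confined to a set of arbitrarily small volume. For every mass, there are also global coefficient fields that conserve the usual current itself, and others that reproduce the DFW Lagrangian. A counterexample shows that, in the first result, neither the nonzero mass nor the chiral weight can be dispensed with.
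\end{abstract}

\section{Introduction}

Neutron interferometry \cite{COW} and the observation of gravitational bound states \cite{Nesvizhevsky} show that spin-half particles obey quantum mechanics in the field of the Earth. These experiments do not yet test the relativistic wave equation. The standard candidate is the {\it Dirac-Fock-Weyl (DFW)} equation, which is built with a tetrad field and the spin connection. Starting from the classical Hamiltonian, Arminjon \cite{A39} obtained two other candidates. With $\hbar=c=1$, both read
\be\label{normal}
i\gamma^\mu D_\mu\psi=m\psi ,
\ee
where $\psi$ is a complex {\it vector} field on the spacetime V, and where the Dirac matrices form a $(^2_1)$ tensor field subject to
\be\label{Clifford}
\gamma^\mu\gamma^\nu+\gamma^\nu\gamma^\mu=2g^{\mu\nu}\,{\bf 1}_4 .
\ee
For the first equation, $D$ is the Levi-Civita connection, so that (\ref{normal}) takes its flat form at the origin of any freely-falling coordinate system. This is the equivalence principle in the sense of Ref.~\cite{A39}. For the second equation, $D$ is a connection attached to a preferred reference frame. Only a balance equation with source terms was found for the current, and the two equations were accordingly proposed as tentative.

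\subsection{Local vs. global coefficient fields}

The subsequent theory is due to Arminjon and Reifler. Let $A$ be a hermitizing matrix field, {\it i.e.,} $A$ is invertible and both $A$ and the $B^\mu\equiv A\gamma^\mu$ are Hermitian. The {\it usual current} $j^\mu=\psi^\dagger B^\mu\psi$ is conserved for all solutions of (\ref{normal}) iff the pair $(\gamma,A)$ is {\it admissible} \cite{A42}:
\be\label{admissible}
D_\mu B^\mu=0 .
\ee
(Here the Levi-Civita connection acts on the index $\mu$, and $D$ acts on the matrix indices.) For any pair, admissible or not, $j^\mu$ is conserved by the {\it modified equation}
\be\label{modified}
i\gamma^\mu D_\mu\psi+\tfrac{i}{2}A^{-1}(D_\mu B^\mu)\psi=m\psi ,
\ee
which derives from the Lagrangian $\mathrm{Re}\,[\psi^\dagger A(i\gamma^\mu D_\mu-m)\psi]$ but no longer obeys the equivalence principle in the above sense \cite{A42,A43}. These authors also proved that the DFW equation can be brought locally to the form (\ref{normal}), with a prescribed connection and admissible coefficients \cite{A45,A46}. This extends the ``local representation'' of Schl\"uter {\it et al.} \cite{SWG}, and it is the closest earlier result.\\

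The similarity $S$ that performs this reduction solves a linear symmetric hyperbolic system \cite{A45}. Such a system can be solved on large domains. However, $S$ must also be {\it invertible,} and the equation $\det S=0$ imposes just two real conditions in a four-dimensional spacetime. Invertible initial data therefore ensure invertibility only near the initial surface. A global reduction is available when four everywhere independent solutions happen to be known \cite{A46}, or when one is free to choose the connection \cite{A45}. To our knowledge, for the two connections of Ref.~\cite{A39} in a general metric, even the existence of one global admissible pair has remained unproved. Yet the conservation of total probability, like any scattering problem, needs coefficients defined on the whole spacetime.

\subsection{Three requirements on the wave equation}

One may ask of an equation for a vector wave function that:
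\begin{itemize}
\item[(R1)] it have the unmodified form (\ref{normal});
\item[(R2)] it conserve the usual current;
\item[(R3)] it be equivalent to the DFW equation by a pointwise linear change of the wave function.
\end{itemize}
We shall prove that, {\it on any orientable globally hyperbolic spacetime, for any connection and any $m\ne0$, any two of these requirements can be met globally,} while the third is met outside a closed set of arbitrarily small volume. The main case is (R1) with (R3), Theorem 2. The equation then inherits a conserved positive current and a unitary evolution from the DFW equation. The two other cases hold also for $m=0$ (Theorem 3). All three requirements can be met on any compact region if the mass is large enough (Theorem 4). On the other hand, the local reduction described above has in general {\it no} global version (Theorem 5), so that a different construction is really needed.\\

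Section \ref{Frames} reduces these questions to the existence of an invertible solution of a matrix Dirac equation containing an adjustable potential, and constructs that solution. Section \ref{Equations} draws the consequences for the Dirac-type equations. Two lemmas and the counterexample are proved in the appendices.

\section{Global correspondence between vector and DFW wave functions}\label{Frames}

The construction rests on two observations:
\begin{itemize}
\item if only two of the three requirements are imposed, the equation for $S$ contains a free potential;
\item short pulses of that potential stop the dispersion of $S$, so that $S$ is nearly transported along a family of curves, and transport preserves invertibility.
\end{itemize}
The pulses are borrowed from spin echoes and dynamical decoupling \cite{Hahn,Viola}. In particular, the reversal of a Dirac wave by a short mass pulse is the ``time mirror'' of Reck {\it et al.} \cite{Reck}. We shall also replace a potential by a rapidly oscillating one with the same mean, as is customary in control theory \cite{Gamkrelidze}.

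\subsection{Analysis of the correspondence}

Unless otherwise stated, $(\V,g)$ is a connected, orientable, time-oriented, globally hyperbolic spacetime of dimension four and signature $(+---)$, and all fields are smooth. A ``Cauchy surface'' is a smooth spacelike Cauchy hypersurface. We use the following known results.
\begin{itemize}
\item V has a global orthonormal tetrad field $(u_\alpha)$ with $u_0$ future-directed \cite{Geroch}.
\item A globally hyperbolic spacetime has a Cauchy temporal function, {\it i.e.,} a function $t$ onto ${\sf R}$, increasing to the future, whose gradient is timelike and whose levels are Cauchy surfaces. Any given Cauchy surface can be taken as the level $t=0$. One has then $\V={\sf R}\times\M$ with $\partial_t$ timelike (\cite{BS05}, and Theorem 1.2 of \cite{BS06}).
\item A linear symmetric hyperbolic system on V, with smooth data on a Cauchy surface $\Sigma$, has a unique global smooth solution. Its value at $X\in J^+(\Sigma)$ depends only on the data and coefficients in $J^-(X)\cap J^+(\Sigma)$, and likewise in the past (\cite{Baer}, Sect.~5).
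\end{itemize}

Fix any such tetrad, $u_\alpha=a^\mu_{\ \alpha}\partial_\mu$, and the standard flat Dirac matrices $\tilde\gamma^\alpha$. We set
\be
c^\mu\equiv a^\mu_{\ \alpha}\tilde\gamma^\alpha,\qquad c(\xi)\equiv\xi_\mu c^\mu,\qquad \beta\equiv\tilde\gamma^0,\qquad \chi\equiv i\tilde\gamma^0\tilde\gamma^1\tilde\gamma^2\tilde\gamma^3 .
\ee
The matrices $\beta$ and $\chi$ are Hermitian with square ${\bf 1}_4$, and $\chi$ anticommutes with $\beta$ and with the $c^\mu$'s. For a real covector $\xi$, the matrix $\beta c(\xi)$ is Hermitian. It is positive definite if $\xi$ is future timelike, as is $\dd t$. For a matrix $P$ we write $\overline P\equiv\beta P^\dagger\beta$. Let $\nabla_\mu=\partial_\mu+\Omega_\mu$ be the spin connection, for which $c^\mu$ and the Hermitian form $\beta$ are covariantly constant. The DFW equation with a matrix potential $Q$ is
\be\label{DFW}
(ic^\mu\nabla_\mu-m-Q)\Psi=0 ,
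\ee
the DFW equation proper being the case $Q=0$.\\

Let $D$ be {\it any} connection on the complexified tangent bundle $\TC$. We write vectors by their components in the frame $(u_\alpha)$, so that $D_\mu=\partial_\mu+\Delta_\mu$ with $4\times4$ matrices $\Delta_\mu$. A matrix field $S$ represents a bundle map from $\TC$ to the DFW bundle $\V\times{\sf C}^4$, with covariant derivative
\be\label{nablaS}
\nabla_\mu S=\partial_\mu S+\Omega_\mu S-S\Delta_\mu .
\ee
Given a further matrix field $K$, consider the equation
\be\label{eqS}
ic^\mu\nabla_\mu S=(Q+K)S .
\ee
After multiplication by $-i\beta$, this is a symmetric hyperbolic system for the product $\mathrm{tr}(S^\dagger S')$. By Leibniz' rule, a solution of (\ref{eqS}) satisfies, for every vector field $\psi$,
\be\label{identity}
(ic^\mu\nabla_\mu-m-Q)(S\psi)=ic^\mu S\,D_\mu\psi+(K-m)S\psi .
\ee

For $K=0$ and $S$ invertible, the r.h.s. is $S(i\gamma^\mu D_\mu-m)\psi$ with $\gamma^\mu=S^{-1}c^\mu S$. This is the reduction of Refs.~\cite{A45,A46}. But the equivalence of two equations does not require that the factor in front of the operator be the same as the one that acts on the wave function. For any function $z$, the matrices
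\be\label{chiral}
e^{-z\chi}c^\mu=e^{-z\chi/2}\,c^\mu\,e^{z\chi/2}
\ee
still obey (\ref{Clifford}).\footnote{\ For a constant real $z$, this is the similarity known from the theory of Dirac fields with a non-Hermitian mass term \cite{Bender}.} Hence we may also take $K-m=-m\,e^{z\chi}$. The function $z$ is at our disposal to keep $S$ invertible.

\subsection{The correspondence needs an invertible solution}

We shall use potentials $K$ of three types:
\begin{itemize}
\item[({\bf a})] $K=m({\bf 1}_4-e^{z\chi})$, with $z$ a real function and $m\neq0$ a given real constant;
\item[({\bf b})] $K=\pm w^2\,{\bf 1}_4$, with $w$ a real function and a given sign;
\item[({\bf c})] $\overline K=-K$, {\it i.e.,} $\beta K$ is anti-Hermitian.
\end{itemize}

\noindent{\bf Theorem 1.} {\it Let $D$ and $Q$ be arbitrary. Let $S_0$ be an invertible matrix field on a Cauchy surface $\Sigma$, and let $\delta>0$. For each of the types} ({\bf a}), ({\bf b}), ({\bf c}), {\it there is a potential $K$ of that type such that the solution of (\ref{eqS}) with $S|_\Sigma=S_0$ is invertible at every event of $\V$. The support of $K$ is disjoint from $\Sigma$ and has volume less than $\delta$.}\\

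This follows by iterating the next statement, which is proved in Subsect.~\ref{Pulses}.\\

\noindent{\bf Proposition.} {\it With the same data, let $Z\subset\V$ be compact. There are a Cauchy surface $\Sigma'\subset J^+(\Sigma)$ with $Z\subset I^-(\Sigma')$, and a potential $K$ of the chosen type, such that the solution is invertible on $J^+(\Sigma)\cap J^-(\Sigma')$. The support of $K$ is a compact subset of $I^+(\Sigma)\cap I^-(\Sigma')$ and has volume less than $\delta$.}\\

{\it Proof of Theorem 1.} Let $Z_1\subset Z_2\subset\dots$ be compact sets whose interiors cover V, and set $\Sigma_0=\Sigma$. Apply the Proposition successively to $\Sigma_{k-1}$, $Z_k$ and $2^{-k-1}\delta$, the data on $\Sigma_{k-1}$ being the values of the solution obtained at the preceding step. This gives surfaces $\Sigma_k$ and potentials $K_k$. The supports of the $K_k$'s are disjoint. They form a locally finite family, because $K_l$ vanishes on $I^-(\Sigma_k)\supset Z_k$ for $l>k$. Hence $\sum_kK_k$ is smooth and of the chosen type. By uniqueness and causal propagation, the corresponding solution coincides between $\Sigma_{k-1}$ and $\Sigma_k$ with that of step $k$. It is therefore invertible on $J^+(\Sigma)$.

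To treat $J^-(\Sigma)$, reverse the time orientation and replace $(c^\mu,Q,K)$ by $(-c^\mu,-Q,-K)$. This leaves Eq.~(\ref{eqS}) unchanged. It preserves each type, up to the sign of $m$ in ({\bf a}) and the sign in ({\bf b}), both of which are arbitrary. The potential so obtained is supported in $I^-(\Sigma)$, and we add it to the first one. Q.E.D.

\subsection{Evolution along a family of Cauchy surfaces}

Write $\V={\sf R}\times\M$ with $\Sigma=\{t=0\}$. Since M need not be compact, we push $\Sigma$ forward over a compact part of M only. We call {\it sweep} a smooth function $f(s,x)$ on $[0,s_1]\times\M$ such that:
\begin{itemize}
\item $f(0,x)=0$ and $\partial_sf\ge0$;
\item $f(s,x)=0$ for all $s$ when $x$ is outside some compact set $C$;
\item the covector $\nu\equiv\dd t-f_{,j}\,\dd x^j$ is timelike at each event $(f(s,x),x)$.
\end{itemize}
Lemma 2 of Appendix \ref{Sweeps} shows that the graphs $t=f(s,x)$ are Cauchy surfaces, and that there is a sweep whose last graph has $Z$ in its chronological past.\\

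Let $n=\nu/|\nu|$ be the future unit normal and let $\ell\equiv\partial_sf/|\nu|\ge0$ be the lapse, which is allowed to vanish. Let $\Lambda$ be the positive square root of $\beta c(n)$. It commutes with $\chi$. Since the inverse of $\beta c(n)$ is $c(n)\beta$, we have
\be\label{Lambda}
\beta\Lambda\beta=\Lambda^{-1},\qquad \Lambda\,c(n)\,\Lambda^{-1}=\beta .
\ee
It follows that the matrices
\be\label{bmu}
b^\mu\equiv\Lambda\,c(n)c^\mu\,\Lambda^{-1}=\Lambda^{-1}\beta c^\mu\Lambda^{-1}
\ee
are Hermitian. Moreover $\beta b^\mu\beta=\Lambda\,c^\mu c(n)\Lambda^{-1}$, whence
\be\label{echo}
\tfrac12\left(b^\mu+\beta b^\mu\beta\right)=n^\mu\,{\bf 1}_4 .
\ee

Let $S$ solve (\ref{eqS}) and set $\hat S(s,x)=S(f(s,x),x)$. The chain rule gives $\partial_s\hat S=(\partial_sf)\,\partial_tS$ and $c^\mu\partial_\mu S=c(\nu)\partial_tS+c^j\partial_j\hat S$, so that
\be
\partial_s\hat S=\ell\,c(n)\left[-c^j\partial_j\hat S-c^\mu\Omega_\mu\hat S+c^\mu\hat S\Delta_\mu-i(Q+K)\hat S\right].
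\ee
Therefore $U\equiv\Lambda\hat S$ satisfies
\be\label{eqU}
\partial_sU=\LL U-i\ell\,\Lambda^{-1}\beta K\Lambda^{-1}\,U ,
\ee
where
\be\label{L}
\LL U\equiv-\ell\,b^j\partial_jU+pU+\ell\,b^\mu U\Delta_\mu ,
\ee
\be
p\equiv\left[\partial_s\Lambda+\ell\,b^j\partial_j\Lambda-\ell\,\beta\Lambda(c^\mu\Omega_\mu+iQ)\right]\Lambda^{-1}.
\ee
The initial value $U_0=\Lambda S_0$ is invertible and is the same for all sweeps. The coefficients of $\LL$ vanish outside $C$ and depend continuously on $f$ in the $C^\infty$ topology. Under a nondecreasing change of parameter $s=\sigma(r)$, the operator $\LL(s)$ becomes $\sigma'(r)\LL(\sigma(r))$.\\

We shall pass to the limit three times in equations of this kind. Lemma 1 of Appendix \ref{Averaging} says that the solutions converge uniformly when the coefficients stay bounded and their primitives in $s$ converge, in both cases with all $x$-derivatives. All the solutions equal $U_0$ outside a fixed compact set. Hence, {\it if the limit is invertible everywhere, so are the solutions close enough to it.}

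\subsection{Construction of the potential}\label{Pulses}

{\it Proof of the Proposition.} Take a sweep $f$ on $[0,1]$ whose last graph has $Z$ in its chronological past.\\

({\bf i}) {\it Averaging.} For an integer $N$, let $W_N$ be the continuous solution of
\be\label{WN}
\partial_sW_N=\beta^k\,\LL(s)\,(\beta^kW_N)\quad\mbox{for }\ \frac kN\le s\le\frac{k+1}N,\qquad W_N(0)=U_0 ,
\ee
where $k=0,\dots,N-1$. The operator in (\ref{WN}) differs from $\frac12(\LL+\beta\LL\beta)$ by $\frac12(-1)^k(\LL-\beta\LL\beta)$. The coefficients of this difference have primitives that are $O(1/N)$, with all their $x$-derivatives. By Lemma 1 and Eq.~(\ref{echo}), $W_N$ tends to the solution $W$ of
\be
\partial_sW+\ell\,n^j\partial_jW=\tfrac12(p+\beta p\beta)W+W\,\ell\,n^\mu\Delta_\mu .
\ee
This is a transport equation. Along the curves $\dd x^j/\dd s=\ell n^j$, which fill $[0,1]\times\M$ because $\ell$ has compact support, it gives
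\be
\frac{\dd}{\dd s}\det W=\mathrm{tr}\left(p+\ell\,n^\mu\Delta_\mu\right)\det W .
\ee
Thus $W$ is invertible everywhere. We fix $N$ so large that $W_N$ is invertible everywhere.\\

({\bf ii}) {\it Pulses.} We need a matrix function $G_0(r)$, supported in the interior of a unit interval, such that the propagator of $Y'=G_0Y$ across that interval is $\omega\beta$, with $\omega$ a nonzero number. For type ({\bf b}) we take
\be\label{pulse-b}
G_0=\mp i\,v(r)^2\beta,\qquad \int v^2\,\dd r=\pi/2 ,
\ee
with $v$ real. This gives $\omega=\mp i$.

For type ({\bf c}) we need $G_0$ to be Hermitian. The matrix $i\beta$ is unitarily conjugate to the direct sum of two copies of
\be
\begin{pmatrix}0&-1\\1&0\end{pmatrix}=\begin{pmatrix}5/2&-2\\1/2&0\end{pmatrix}\begin{pmatrix}2&0\\5/2&1/2\end{pmatrix}.
\ee
Each factor has the form $Y\Theta Y^{-1}$ with $\Theta=\mathrm{diag}(2,\frac12)$, hence it is the product of the positive definite matrices $YY^\dagger$ and $(Y^{-1})^\dagger\Theta Y^{-1}$. Therefore $i\beta=e^{G_4}e^{G_3}e^{G_2}e^{G_1}$ with Hermitian $G_l$'s ({\it cf.} Ballantine \cite{Ballantine}). We take $G_0=\sum_lv_l(r)G_l$, where the $v_l$'s are real bump functions of unit integral with successive disjoint supports. This gives $\omega=i$.

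Now let $\sigma:[0,2N]\to[0,1]$ be smooth and nondecreasing, mapping $[2k,2k+1]$ onto $[k/N,(k+1)/N]$, and constant on each interval $[2k+1,2k+2]$. We call the latter intervals the {\it pauses.} Place one copy of $G_0$ in each pause, with $G_0=0$ elsewhere. Choose a real function $\kappa$ with compact support in M, equal to 1 on an open neighborhood $O$ of $C$. Consider the problem
\be\label{ideal}
\partial_rU=\sigma'(r)\,\LL(\sigma(r))\,U+GU,\qquad G\equiv\kappa(x)^2G_0(r),\qquad U(0)=U_0 .
\ee
During a pause, this is a linear ordinary differential equation at each point $x$. It preserves invertibility, and over the whole pause it multiplies $U$ by $\omega\beta$ at the points of $O$. During an interval $[2k,2k+1]$, $U$ does not change outside $C$. On $O$ we then have, by induction on $k$ and by (\ref{WN}),
\be
U(r,x)=(\omega\beta)^k\,W_N(\sigma(r),x).
\ee
Hence the solution of (\ref{ideal}) is invertible on $[0,2N]\times\M$.\\

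({\bf iii}) {\it Giving the pulses a thickness.} The term $GU$ does not yet come from a potential on V, because the surface stands still during the pauses. Choose $\kappa_1\ge0$ with compact support in M, equal to 1 near the support of $\kappa$, and set
\be
f_\epsilon(r,x)\equiv f(\sigma(r),x)+\epsilon\,r\,\kappa_1(x).
\ee
For small $\epsilon>0$ this is a sweep, since being timelike is an open condition and the change has compact support. Denote its associated quantities by $\ell_\epsilon,\Lambda_\epsilon,\LL_\epsilon$. As $\epsilon\to0$, the coefficients of $\LL_\epsilon$ tend to those of $\sigma'\LL(\sigma)$ in $C^\infty$. By Lemma 1, the solution of
\be\label{thick}
\partial_rU=\LL_\epsilon U+GU,\qquad U(0)=U_0 ,
\ee
is invertible on $[0,2N]\times\M$ for all small $\epsilon$.

Let $\Sigma'$ be the last graph of $f_\epsilon$; we have $Z\subset I^-(\Sigma')$. The map $(r,x)\mapsto(f_\epsilon(r,x),x)$ sends $[0,2N]\times\M$ onto $J^+(\Sigma)\cap J^-(\Sigma')$. It restricts to a diffeomorphism from $(0,2N)\times\{\kappa_1>0\}$ onto $I^+(\Sigma)\cap I^-(\Sigma')$. On this open set, $\ell_\epsilon$ is positive and $G$ has compact support. We may therefore define a smooth potential on V by
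\be\label{defK}
\beta K\equiv i\,\ell_\epsilon^{-1}\Lambda_\epsilon G\Lambda_\epsilon
\ee
on this set, and $K=0$ elsewhere. With this $K$, Eq.~(\ref{eqU}) for the sweep $f_\epsilon$ is exactly (\ref{thick}). By uniqueness, the solution of (\ref{eqS}) is invertible on $J^+(\Sigma)\cap J^-(\Sigma')$.

On the support of $G$, the Jacobian $\partial_rf_\epsilon$ equals $\epsilon$. Hence the support of $K$ has volume $O(\epsilon)$, and we fix $\epsilon$ so that this is less than $\delta$. If $G$ is Hermitian, $K$ is of type ({\bf c}). If $G_0$ is given by (\ref{pulse-b}), then (\ref{Lambda}) gives $K=\pm w^2\,{\bf 1}_4$ with the smooth function $w=\kappa v/\sqrt{\ell_\epsilon}$. This proves the Proposition for types ({\bf b}) and ({\bf c}).\\

({\bf iv}) {\it Type} ({\bf a}). Start from the potential $-\mathrm{sgn}(m)\,w^2\,{\bf 1}_4$ just obtained, keeping $N$ and $\epsilon$ fixed. Since $\chi^2={\bf 1}_4$, we have for real $\zeta$
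\be\label{Bessel}
\frac1{2\pi}\int_0^{2\pi}e^{\zeta\chi\sin\theta}\,\dd\theta=I_0(\zeta)\,{\bf 1}_4,\qquad I_0(\zeta)=\sum_{k\ge0}\frac{(\zeta/2)^{2k}}{(k!)^2}.
\ee
The series shows that $\zeta\mapsto\mathrm{sgn}(\zeta)\sqrt{I_0(\zeta)-1}$ is a smooth diffeomorphism of ${\sf R}$. Thus there is a smooth real function $\zeta(r,x)$, with the same support as $w$, such that $I_0(\zeta)=1+w^2/|m|$. Set
\be\label{chatter}
z_\lambda\equiv\zeta(r,x)\sin(\lambda r),\qquad K_\lambda\equiv m\left({\bf 1}_4-e^{z_\lambda\chi}\right).
\ee
This is a smooth potential of type ({\bf a}) on V, supported in the support of $w$. It is a smooth function of $(r,x,\theta)$, periodic in $\theta$, evaluated at $\theta=\lambda r$. By (\ref{Bessel}), its mean over $\theta$ is $-\mathrm{sgn}(m)\,w^2\,{\bf 1}_4$. The coefficients of (\ref{eqU}) with $K=K_\lambda$ therefore have $x$-derivatives bounded independently of $\lambda$. An integration by parts shows that their primitives in $r$ differ from those of (\ref{thick}) by $O(1/\lambda)$, again with all $x$-derivatives. By Lemma 1, the solution is invertible for large $\lambda$. Q.E.D.

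\section{Conservation equations and equivalence for the Dirac-type equations}\label{Equations}

\subsection{A field of Dirac matrices that reproduces the DFW equation}

Our main result is the\\

\noindent{\bf Theorem 2.} {\it Let $\V$ be an orientable globally hyperbolic spacetime, $D$ any connection on $\TC$, $Q$ any matrix potential, $m\ne0$ and $\delta>0$. There exist, on the whole of $\V$, a tensor field $\gamma$ obeying (\ref{Clifford}), an invertible field $S$, and a real function $z$ whose support has volume less than $\delta$, such that
\be\label{main}
(ic^\mu\nabla_\mu-m-Q)(S\psi)=e^{z\chi}S\,(i\gamma^\mu D_\mu-m)\psi
\ee
for every vector field $\psi$. Thus $\psi\mapsto S\psi$ is a bijection from the solutions of (\ref{normal}) onto those of (\ref{DFW}). The field $A\equiv S^\dagger\beta S$ is hermitizing for $\gamma$. If $\overline Q=Q$, in particular if $Q=0$, every solution of (\ref{normal}) conserves the current
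\be\label{J}
J^\mu\equiv\psi^\dagger A\,e^{z\gamma^5}\gamma^\mu\psi,\qquad \gamma^5\equiv S^{-1}\chi S ,
\ee
whose density on any Cauchy surface is positive wherever $\psi\ne0$.}\\

{\it Proof.} Take $S$ and $z$ from Theorem 1, type ({\bf a}), and define
\be\label{gamma}
\gamma^\mu\equiv S^{-1}e^{-z\chi}c^\mu S .
\ee
This is a vector with values in the endomorphisms of $\TC$, that is, a $(^2_1)$ tensor. It obeys (\ref{Clifford}) by (\ref{chiral}). Since $K-m=-m\,e^{z\chi}$, Eq.~(\ref{identity}) is (\ref{main}). Further, $A\gamma^\mu=S^\dagger e^{z\chi}\beta c^\mu S$ is Hermitian, because $e^{z\chi}$ and $\beta c^\mu$ are commuting Hermitian matrices. Finally, $Ae^{z\gamma^5}\gamma^\mu=S^\dagger\beta c^\mu S$. Hence $J^\mu$ is the DFW current $\Psi^\dagger\beta c^\mu\Psi$ of $\Psi=S\psi$. It has positive density, and by (\ref{DFW}) its divergence is $i\Psi^\dagger\beta(\overline Q-Q)\Psi$. Q.E.D.\\

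For $\overline Q=Q$ and compactly supported Cauchy data, the flux of $J$ is the same through all Cauchy surfaces. The evolution defined by (\ref{normal}) thus extends to a unitary map between the corresponding Hilbert spaces. Outside the support of $z$, $J$ is the usual current. Inside, the two chiral parts of the usual current receive the weights $e^{\pm z}$. Note also that a minimal electromagnetic coupling adds the same multiple of ${\bf 1}_4$ to $\Omega_\mu$ and to $\Delta_\mu$, and so leaves (\ref{nablaS}) unchanged. Hence {\it the same fields $\gamma$ and $S$ serve for all electromagnetic fields.}\\

With the Levi-Civita connection and $Q=0$, Theorem 2 gives a globally defined, generally-covariant equation for a vector wave function. It obeys the equivalence principle in the sense of Ref.~\cite{A39}, it conserves probability, and its solutions are those of the DFW equation.\\

The theorem also determines which equations can be written in the form (\ref{normal}). Consider the fields $\gamma^\mu=R^{-1}c^\mu R$ with $R$ invertible on V. They include (\ref{gamma}), and by Pauli's theorem any solution of (\ref{Clifford}) has this form locally. By (\ref{identity}) with $K=0$, the corresponding Eq.~(\ref{normal}) is equivalent to (\ref{DFW}) with $Q=i(c^\mu\nabla_\mu R)R^{-1}$. Theorem 2 says that every $Q$ is reached, up to equivalence. Thus we have the\\

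\noindent{\bf Corollary.} {\it Fix $m\neq0$ and any connection $D$. Up to global equivalence, the equations (\ref{normal}) with $\gamma^\mu=R^{-1}c^\mu R$ are exactly the DFW equations with an arbitrary matrix potential. In particular, the Levi-Civita connection and the preferred-frame connection give the same family of equations.}

\subsection{Conservation of the usual current}

If $S$ solves (\ref{eqS}) and $B^\mu=S^\dagger\beta c^\mu S$, Leibniz' rule and the hermiticity of $\beta c^\mu$ give
\be\label{divB}
D_\mu B^\mu=(c^\mu\nabla_\mu S)^\dagger\beta S+S^\dagger\beta\,c^\mu\nabla_\mu S=iS^\dagger\beta\left(\overline Q-Q+\overline K-K\right)S .
\ee

\noindent{\bf Theorem 3.} {\it Let $\V$ be an orientable globally hyperbolic spacetime and $D$ any connection on $\TC$.}

({\bf i}) {\it There is a global admissible pair $(\gamma,A)$. With it, Eq.~(\ref{normal}) conserves the usual current for every real $m$, including $m=0$.}

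({\bf ii}) {\it For any $Q$ with $\overline Q=Q$, there are a global pair $(\gamma,A)$ and an invertible field $S$ such that, for every real $m$, the substitution $\Psi=S\psi$ changes (\ref{DFW}) into the modified equation (\ref{modified}), preserving the Lagrangian and the usual current.}\\

{\it Proof.} In both cases we set $\gamma^\mu=S^{-1}c^\mu S$ and $A=S^\dagger\beta S$, so that (\ref{divB}) applies.

({\bf i}) Take $S$ from Theorem 1, type ({\bf b}), with $Q=0$. Then $\overline K=K$, and (\ref{divB}) gives (\ref{admissible}).

({\bf ii}) Take $S$ from Theorem 1, type ({\bf c}). Now (\ref{divB}) gives $\frac i2A^{-1}D_\mu B^\mu=S^{-1}KS$. Hence the r.h.s. of (\ref{identity}) is
\be
S\left[i\gamma^\mu D_\mu+\tfrac i2A^{-1}(D_\mu B^\mu)-m\right]\psi .
\ee
The currents agree by the definition of $B^\mu$. Multiply (\ref{identity}) by $\Psi^\dagger\beta$ and take the real part. The term $\Psi^\dagger\beta K\Psi$ is imaginary and drops out, so the Lagrangians agree. Q.E.D.\\

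In case ({\bf i}), Eq.~(\ref{normal}) is equivalent to the DFW equation with the scalar potential $-K$. In both cases, (R1), (R2) and (R3) all hold outside the support of $K$, whose volume is as small as we please. For a large mass, this exceptional set can be removed from any bounded region:\\

\noindent{\bf Theorem 4.} {\it With $\V$ and $D$ as above, let $Z\subset\V$ be compact. There is a number $m_0$ such that, for each $m>m_0$, there is an admissible pair $(\gamma,A)$ on a neighborhood of $Z$ for which (\ref{normal}) is equivalent to the DFW equation, the usual current being equal to the DFW current.}\\

{\it Proof.} Choose $\Sigma$ with $Z\subset I^+(\Sigma)$, and take $Q=0$. Steps ({\bf i})--({\bf iii}) of Subsect.~\ref{Pulses} give a potential $+w^2\,{\bf 1}_4$ that does not depend on $m$. Set $m_0=\max w^2$. We repeat step ({\bf iv}) with $i\chi$ in the place of $\chi$, which replaces $I_0$ by the Bessel function $J_0$. If $\zeta_0$ is the first positive zero of $J_0$, then $\zeta\mapsto\mathrm{sgn}(\zeta)\sqrt{1-J_0(\zeta)}$ is a diffeomorphism from $(-\zeta_0,\zeta_0)$ onto $(-1,1)$. For $m>m_0$ we can therefore solve $J_0(\zeta)=1-w^2/m$ smoothly. We obtain $K=m({\bf 1}_4-e^{iz\chi})$ with $z$ real, and a solution $S$ that is invertible on $I^+(\Sigma)\cap I^-(\Sigma')\supset Z$. Set
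\be
\gamma^\mu=S^{-1}e^{-iz\chi}c^\mu S,\qquad A=S^\dagger\beta\,e^{iz\chi}S .
\ee
Equation (\ref{main}) holds with $iz$ in the place of $z$. The matrix $\beta e^{iz\chi}$ is Hermitian, so $A$ is Hermitian and $\overline K=K$. Since $A\gamma^\mu=S^\dagger\beta c^\mu S$, the currents agree, and (\ref{divB}) gives (\ref{admissible}). Q.E.D.

\subsection{The assumptions cannot be dropped}

One might hope to take $K=0$ in Theorem 1 by a good choice of the initial data. In general this is impossible.\\

\noindent{\bf Theorem 5.} {\it On the Einstein universe $\V={\sf R}\times{\sf S}^3$, there is a connection $D$ on $\TC$ for which every solution of $c^\mu\nabla_\mu S=0$ is singular at some event. For this connection, there are no global fields $\gamma$ and $S$, with $S$ invertible, such that $S$ maps the solutions of (\ref{normal}) to solutions of the DFW equation, in either of the following cases:} ({\bf i}) {\it $m=0$;} ({\bf ii}) {\it $m$ is arbitrary and $\gamma^\mu=S^{-1}c^\mu S$.}\\

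{\it Proof.} The first assertion is proved in Appendix \ref{Counter}. Suppose that $S$ maps solutions to solutions. For any solution $\psi$ of (\ref{normal}) we then have
\be\label{necessary}
i(c^\mu\nabla_\mu S)\psi+\left[ic^\mu SD_\mu\psi-mS\psi\right]=0 .
\ee
The value of $\psi$ at a given event $X$ is arbitrary. In case ({\bf ii}), the bracket vanishes by (\ref{normal}). In case ({\bf i}), choose data on a Cauchy surface through $X$ whose tangential covariant derivatives vanish at $X$. Equation (\ref{normal}) gives $D_\mu\psi(X)=0$, so the bracket vanishes at $X$. In both cases $c^\mu\nabla_\mu S=0$ everywhere, hence $S$ is singular somewhere. Q.E.D.\\

Thus Theorem 2 fails for $m=0$, and it fails if one requires $z=0$.\\

Nor can global hyperbolicity simply be omitted from Theorem 3({\bf i}). Take a matrix of ${\sf SL}(2,{\sf Z})$ with eigenvalues $e^{\mp t_0}$, $t_0>0$, and let $x^1,x^2$ be linear coordinates along its eigendirections on the torus ${\sf T}^2$. On ${\sf R}\times{\sf T}^2\times{\sf S}^1$, consider the metric
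\be
\dd t^2-e^{2t}(\dd x^1)^2-e^{-2t}(\dd x^2)^2-(\dd x^3)^2 .
\ee
The preferred-frame connection of the comoving frame \cite{A39} has zero coefficients in these coordinates. The metric, this connection, and the tetrad $(\partial_t,e^{-t}\partial_1,e^t\partial_2,\partial_3)$ all pass to the quotient by the map $(t,x^1,x^2,x^3)\mapsto(t+t_0,e^{-t_0}x^1,e^{t_0}x^2,x^3)$. Suppose that the quotient has an admissible pair, and lift it. The vector field $\partial_1$ is parallel, so its current is conserved. Its flux $q$ through the surfaces $t=\mathrm{Constant}$ is then a nonzero constant. The flux for the vector field $e^{-t}\partial_1$ is $e^{-2t}q$. But the latter flux must be periodic in $t$, which is a contradiction.

\section{Conclusion}

On any orientable globally hyperbolic spacetime, both Dirac-type equations of Ref.~\cite{A39} possess global coefficient fields that conserve probability, without any added term. For a massive particle, these fields can be chosen so that the equation is globally equivalent to the DFW equation. This uses a chiral weight that is absent from the local theory and that cannot be avoided for a general connection. They can just as well be chosen to reproduce any matrix potential. Therefore, the choice of the connection does not by itself lead to predictions different from the standard ones. Any such prediction must come from a rule that selects the field of Dirac matrices.\\

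Our construction is an existence proof and does not supply such a rule. The fields obtained vary rapidly in thin layers, and they need not be time-independent in a static metric. They do not remove the non-uniqueness of the Hamiltonian operator found in Ref.~\cite{A43}. We also leave two questions open: whether (R1), (R2) and (R3) can always be met together on the whole spacetime when $m\ne0$, and whether the obstruction of Theorem 5, obtained with a complex connection, occurs for the Levi-Civita connection of some metric.

\appendix

\section{Averaging in a symmetric hyperbolic system}\label{Averaging}

The following form of the classical averaging principle is the one we need. Consider operators $\LL(s)=a^j(s,x)\partial_j+b(s,x)$, $s\in[0,s_1]$, acting on functions from M to a finite-dimensional Hermitian space, with Hermitian $a^j$'s. The coefficients are smooth in $x$ and piecewise smooth in $s$, and they vanish for $x$ outside a fixed compact set. Derivatives are measured in a fixed finite family of charts covering that set.\\

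\noindent{\bf Lemma 1.} {\it Let $\LL_N$ and $\LL$ be such operators. Assume that each $x$-derivative (of order $\ge0$) of the coefficients of $\LL_N$ is bounded uniformly in $N,s,x$, and that each $x$-derivative of the coefficients of
\be
\mathsf{I}_N(s)\equiv\int_0^s\left[\LL_N(s')-\LL(s')\right]\dd s'
\ee
tends uniformly to zero. Then the solutions of $\partial_sU_N=\LL_NU_N$ and $\partial_sU=\LL U$ with the same smooth initial value satisfy $U_N\to U$ uniformly. If $\M$ is compact, the propagators converge in each Sobolev space $H^k$, uniformly on its compact subsets.}\\

{\it Proof.} Outside the fixed compact set, the solutions do not evolve. After cutting off the data and embedding a neighborhood of that set in a closed manifold, we may assume that M is compact. The solutions exist and are unique, and the standard energy estimate (\cite{Taylor}, Chap.~16) reads
\be\label{energy}
\|Y(s)\|_{H^k}\le C_k\left(\|Y(0)\|_{H^k}+\int_0^s\|\partial_sY-\LL_NY\|_{H^k}\,\dd s'\right).
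\ee
The constant $C_k$ involves only bounds on finitely many $x$-derivatives of the coefficients, so it does not depend on $N$. The function $Y_N\equiv U_N-U-\mathsf{I}_NU$ vanishes at $s=0$ and satisfies
\be
\partial_sY_N-\LL_NY_N=(\LL_N\mathsf{I}_N-\mathsf{I}_N\LL)U .
\ee
Since $U$ is fixed and smooth in $x$, both this r.h.s. and $\mathsf{I}_NU$ tend to zero in every $H^k$, uniformly in $s$. By (\ref{energy}), so does $U_N-U$. The last assertion follows from the density of smooth data and the uniform bound (\ref{energy}). Q.E.D.

\section{Pushing a Cauchy surface across a compact set}\label{Sweeps}

The argument uses sums of functions with timelike gradients, in the manner of Bernal and S\'anchez \cite{BS05,BS06}.\\

\noindent{\bf Lemma 2.} {\it Every graph of a sweep is a Cauchy surface. For any compact $Z\subset\V$, there is a sweep $f$ on $[0,1]$ such that $t<f(1,x)$ for all $(t,x)\in Z$.}\\

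{\it Proof.} i) Fix $s$. Along an inextendible future-directed timelike curve, $t$ runs over ${\sf R}$ while $f$ stays bounded, so $t-f$ has a zero. Its derivative at any zero is positive, because $\nu$ is future timelike there. Hence the zero is unique, and the graph is a Cauchy surface.\\

ii) Cover $Z$ by finitely many sets $I^-(X_l)$. Each of them is open, connected and causally convex, hence is a globally hyperbolic spacetime. Let $\theta_l$ be a Cauchy temporal function on it. We claim that $\theta_l$ tends to $+\infty$ at any boundary point $Y$ of $I^-(X_l)$. Indeed, $I^-(Y)\subset I^-(X_l)$, and a future-directed timelike curve ending at $Y$ is future-inextendible in $I^-(X_l)$. So it contains points $Y'$ with $\theta_l(Y')$ arbitrarily large. The set $I^+(Y')$ is a neighborhood of $Y$, and $\theta_l>\theta_l(Y')$ on its intersection with $I^-(X_l)$. This proves the claim.

Choose $\theta_*$ so large that the sets $\{\theta_l<\theta_*\}$ cover $Z$. Let $\varphi(y)=-e^{1/y}$ for $y<0$ and $\varphi(y)=0$ for $y\ge0$; this function is smooth and nondecreasing. By the claim, $\varphi(\theta_l-\theta_*)$ extends smoothly by zero to V. For a large enough constant $\rho>0$, the function
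\be
\tau\equiv\rho\sum_l\varphi(\theta_l-\theta_*)
\ee
satisfies $t+\tau<0$ on $Z$. Moreover $\tau\le0$, and $\dd\tau$ is everywhere zero or future timelike.

For $s\in[0,1]$, the function $t+s\tau$ thus has a future timelike differential, and $\partial_t(t+s\tau)\ge1$. Its zero set is therefore a spacelike graph $t=f(s,x)$, with $f$ smooth, $f(0,x)=0$, and
\be
\partial_sf=-\tau/(1+s\,\partial_t\tau)\ge0 .
\ee
We have $f(s,x)=0$ whenever $\tau(0,x)=0$, hence outside the compact set $\Sigma\cap\bigcup_lJ^-(X_l)$. Finally, $t+\tau<0$ means $t<f(1,x)$. Q.E.D.

\section{A connection for which no solution is everywhere invertible}\label{Counter}

We prove the first assertion of Theorem 5. On ${\sf R}\times{\sf S}^3$, the sphere having radius one, take $u_0=\partial_t$ and time-independent $u_j$'s. We consider connections whose matrix along $u_0$ is zero, and we denote here by $\Delta_j$ their matrices along the $u_j$'s. With $\alpha^j\equiv\beta\tilde\gamma^j$, the equation $c^\mu\nabla_\mu S=0$ is
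\be\label{ESU}
\partial_tS=\LL_0S+\mathsf{F}(t)S,\qquad \mathsf{F}(t)S\equiv\alpha^jS\,\Delta_j(t,x).
\ee
On each chiral part of each column, $i\LL_0$ is, up to sign, the Dirac operator of ${\sf S}^3$. Its eigenvalues are $\pm(k+\frac32)$, $k=0,1,\dots$ \cite{BaerSphere}, so that $e^{4\pi\LL_0}$ is the identity. We shall build the connection over successive time intervals. Each one nearly undoes the preceding evolution, and then makes a given compact set of initial data singular. (Using periodicity to reverse a free evolution is a familiar device of control theory \cite{Jurdjevic}.)\\

i) {\it Undoing the evolution.} Let $\mathcal{P}$ be the set of the propagators of (\ref{ESU}) over intervals $[0,T]$, $T>0$, for smooth $\Delta_j$'s that vanish near both ends. They are bounded operators on the space $H^2$ of matrix fields on ${\sf S}^3$, which embeds in $C^0$. Let $\mathcal{P}^*$ be the closure of $\mathcal{P}$ among the bounded operators, for uniform convergence on compact subsets of $H^2$. The set $\mathcal{P}$ is stable under composition, and composition is separately continuous. Hence $\mathcal{P}^*$ is stable under composition.

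By periodicity, $\mathcal{P}$ contains $e^{s\LL_0}$ for every real $s$. Next, $\mathcal{P}^*$ contains the propagator over $[0,1]$ of any pointwise equation $\partial_sS=\mathsf{F}(s)S$. Indeed, after a change of parameter, $\mathsf{F}$ vanishes near the ends. Using $\epsilon^{-1}\mathsf{F}(t/\epsilon)$ in (\ref{ESU}) for a time $\epsilon$ gives the equation $\partial_sS=[\epsilon\LL_0+\mathsf{F}(s)]S$, and Lemma 1 applies as $\epsilon\to0$.

It follows that $P^{-1}\in\mathcal{P}^*$ for each $P\in\mathcal{P}$. For $P^{-1}$ is the propagator of the operator $-\LL_0-\mathsf{F}(T-s)$ over $[0,T]$. By Lemma 1, it is the limit of the propagators got by using alternately $-2\LL_0$ and $-2\mathsf{F}(T-s)$ on $N$ equal subintervals. Each of these is a finite product of elements of $\mathcal{P}^*$.\\

ii) {\it Producing a singular point.} For $n\ge1$, the set
\be
\mathcal{S}_n\equiv\left\{S:\ \|S\|_{H^3}\le n,\ \ |\det S|\ge1/n\ \mbox{ on }{\sf S}^3\right\}
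\ee
is compact in $H^2$, and every smooth invertible field on ${\sf S}^3$ belongs to some $\mathcal{S}_n$. We construct $T_n\in\mathcal{P}^*$ and $\delta_n>0$ such that any continuous matrix field within uniform distance $\delta_n$ of $T_nS$, with $S\in\mathcal{S}_n$, is singular somewhere.

The matrices $Y^j\equiv S^{-1}\alpha^jS$ $(j=1,2)$ are invertible and anticommute, so at no point are they both diagonal. By compactness and equicontinuity, there are $\eta>0$ and a ball in ${\sf S}^3$ with the following property: for each $S\in\mathcal{S}_n$, one of the 24 entries $(Y^j)_{ba}$, $a\ne b$, has modulus at least $\eta$ throughout the ball. In this ball choose 24 disjoint smaller balls, labeled by $(j,a,b)$. In each of them choose a closed two-dimensional disk, and a complex function $k_{jab}$ supported in that smaller ball and equal to $(2/\eta)e^{i\phi}$ on the boundary of the disk, $\phi$ being the angle. With $E_{ab}$ the elementary matrices, let $T_n$ be the propagator over $[0,1]$ of the pointwise equation for which
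\be
\Delta_j=\sum_{a\ne b}k_{jab}E_{ab}\quad(j=1,2),\qquad \Delta_3=0 .
\ee
Since $E_{ab}^2=0$, we have on the disk $(j,a,b)$, without summation,
\be
T_nS=S\left({\bf 1}_4+k_{jab}Y^jE_{ab}\right),\qquad \det(T_nS)=\left[1+k_{jab}(Y^j)_{ba}\right]\det S .
\ee
Given $S\in\mathcal{S}_n$, take the disk for which $|(Y^j)_{ba}|\ge\eta$. Neither $\det S$ nor $(Y^j)_{ba}$ vanishes on it, and $|k_{jab}(Y^j)_{ba}|\ge2$ on its boundary. Hence, on the boundary, $\det(T_nS)$ has modulus at least $1/n$ and winding number one. The set $T_n\mathcal{S}_n$ is bounded in $C^0$. So there is a $\delta_n>0$, independent of $S$, such that a perturbation smaller than $\delta_n$ keeps this winding number. The perturbed determinant must then vanish on the disk.\\

iii) {\it The connection.} Set $\Delta_j=0$ for $t\le t_0\equiv0$. Suppose that the $\Delta_j$'s are defined up to the time $t_{n-1}$, with propagator $P_{n-1}\in\mathcal{P}$ from time $0$ (thus $P_0$ is the identity). By i), $T_nP_{n-1}^{-1}\in\mathcal{P}^*$. Hence there is a $P\in\mathcal{P}$ that approximates this operator within $\delta_n$, in the uniform norm, on the compact set $P_{n-1}\mathcal{S}_n$. Adding a free period, we may assume that its duration is at least $4\pi$. We use the corresponding $\Delta_j$'s on the next interval $[t_{n-1},t_n]$, so that $P_n=PP_{n-1}$. This defines a smooth connection on the whole of V. If a smooth solution of (\ref{ESU}) is invertible at $t=0$, its initial value belongs to some $\mathcal{S}_n$. By ii), it is then singular at some point of the surface $t=t_n$. Q.E.D.

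\end{document}
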